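\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\lca}{\mathrm{lca}}

\begin{document}

\title{$k$-Median on Trees in Almost-Optimal Time for Every Fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-median problem on a tree asks for $k$ nodes that minimize the weighted
sum of distances from all $n$ nodes to their nearest chosen node. For constant
$k$, the best known running time is $O(n\log^{k+2}n)$, obtained by Benkoczi and
Bhattacharya in 2005. We show that the exponent of the logarithm need not grow
with $k$: for every constant $k$ and arbitrary non-negative real weights and
lengths, an optimal solution can be found in $O(n\log^2 n)$ expected time. For
directed trees we give a deterministic $O(n\log n)$-time algorithm for every
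constant $k$. We also prove an $\Omega(n\log n)$ lower bound for both problems
and every constant $k\ge 2$, which settles the directed case. The algorithms
rest on a combinatorial theorem: the piecewise linear cost functions of the
underlying dynamic program have only $O(n)$ pieces.
\end{abstract}

\section{Introduction}
In the $k$-median problem we are given a graph with edge lengths and node
weights, and we want to open at most $k$ facilities so that the weighted sum of
distances from the nodes to their nearest facilities is as small as possible.
The problem is NP-hard on general graphs~\cite{KH79}, and trees are its
classical tractable case; see, e.g.,~\cite{Gol71,KH79,GS95,Tam96,BBCLR03,BB05}.
This paper is about the running time on trees when $k$ is a constant. We give an
exact algorithm with expected running time $O(n\log^2 n)$, where $n$ is the
number of nodes.

The $1$-median of a tree can be found in linear time~\cite{Gol71} and the
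$2$-median in $O(n\log n)$ time~\cite{GS95}. For general $k$, Kariv and
Hakimi~\cite{KH79} gave an $O(k^2n^2)$-time algorithm, and Tamir~\cite{Tam96}
reduced the time to $O(kn^2)$. Benkoczi et al.~\cite{BBCLR03} solved the case
$k=3$ in $O(n\log^3 n)$ time. Benkoczi and Bhattacharya~\cite{BB05} then reached
$O(n\log^{k+2}n)$ time for every constant $k$. To our knowledge this bound has
not been improved; see the account in~\cite{LHSSR23}. Thus every additional
facility costs a factor of $\log n$, and it was not known whether this can be
avoided.

The situation is similar for \emph{directed} trees, which model the placement of
web proxies~\cite{LGIDS99}. Here the root is already a facility, we may open $k$
more, and a node can only be served by an ancestor. Chrobak, Larmore and
Rytter~\cite{CLR01} obtained $O(n\log n)$ time for $k=2$ and $O(n\log^2 n)$ time
for $k=3$. For larger $k$ the exponent keeps growing~\cite{BBCLR03}. The bounds
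are collected in Table~\ref{tab:results}.

We remove the dependence of the exponent on $k$ in both problems. The undirected
problem can be solved in $k^{O(k)}n\log^2 n$ expected time
(Theorem~\ref{thm:main}). The algorithm is randomized, but its output is always
optimal. It improves the previous bound for every constant $k\ge3$. The directed
problem can be solved deterministically in $k^{O(k)}n\log n$ time
(Theorem~\ref{thm:directed}). Both algorithms also allow a cost for opening each
facility. For every constant $k\ge 2$, both problems need $\Omega(n\log n)$ time
in the algebraic computation tree model (Theorem~\ref{thm:lower}). Hence the
directed bound is optimal, while a gap of one logarithmic factor remains in the
undirected case.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Reference & Tree & Facilities & Running Time\\ \hline
\cite{KH79} & undirected & any $k$ & $k^2n^2$\\
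\cite{Tam96} & undirected & any $k$ & $kn^2$\\
\cite{GS95} & undirected & $k=2$ & $n\log n$\\
\cite{BBCLR03} & undirected & $k=3$ & $n\log^3 n$\\
\cite{BB05} & undirected & constant $k$ & $n\log^{k+2}n$\\ \hline
New & undirected & constant $k$ & $n\log^2 n$ (expected)\\ \hline
\cite{CLR01} & directed & $k=2$ & $n\log n$\\
\cite{CLR01} & directed & $k=3$ & $n\log^2 n$\\
\cite{BBCLR03} & directed & constant $k$ & $n\log^{O(k)}n$\\ \hline
New & directed & constant $k$ & $n\log n$ (optimal)\\ \hline
\end{tabular}
\caption{Earlier and new upper bounds for the $k$-median problem on trees.}
\label{tab:results}
\end{table}

Sections~\ref{sec:reduction} and~\ref{sec:packings} contain the proof of the
main result. Following~\cite{CLR01,BBCLR03,BB05}, we represent costs by concave
piecewise linear functions and store them in a balanced decomposition of the
tree. When the pieces of these functions are counted along the decomposition,
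one loses a logarithmic factor per facility. Our main contribution, in
Section~\ref{sec:packings}, is that the true number of pieces is linear. A
linear bound was known for the related problem of pruning subtrees with no
cardinality constraint~\cite{CE06}; it is the constraint that causes the
difficulty. Section~\ref{sec:reduction} turns the bound into an algorithm. It
uses the cost functions to list the facilities that improve on the best known
solution of a subtree, and random sampling in the style of Clarkson and
Shor~\cite{CS89} to keep these lists short. Directed trees are treated in
Section~\ref{sec:directed} and the lower bounds in Section~\ref{sec:lower}.

For comparison, the $k$-median problem on a path can be solved in $O(kn)$
time~\cite{HT91}, and the $k$-center problem on a tree in $O(n\log n)$ time for
every $k$~\cite{WZ21}. In neither bound does $k$ appear in an exponent of
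$\log n$. Our result shows that the same is true for medians on trees, although
our leading constant depends on $k$ much more heavily.

\section{Preliminaries}
\label{sec:prelim}
The input is a tree $T$ with $n$ nodes and non-negative edge lengths. Each node
$v$ has a weight $w(v)\ge0$ and an opening cost $c(v)\ge0$; the classical
problem has $c=0$. We write $d$ for the distance in $T$. The goal is to minimize
\[
\sum_{u\in S}c(u)+\sum_{v\in T}w(v)\min_{u\in S}d(u,v)
\]
over all non-empty sets $S$ of at most $k$ nodes. We work in the real RAM and
assume $k\ge2$. The notation $O_k(\cdot)$ hides a factor of $k^{O(k)}$.

We root $T$ and assume that every node has at most two children. To ensure this,
we extend a node of larger degree downwards by a zero-length path of copies that
have weight zero and the same opening cost, and distribute its children along
this path. The subtree of $v$ is denoted by $T_v$. Every node counts as its own
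ancestor. Two nodes are \emph{incomparable} if neither is an ancestor of the
other. An \emph{uncle} of $v$ is a sibling of an ancestor of $v$. The subtrees
of the uncles of $v$ partition the nodes that are incomparable with $v$.

\paragraph{Envelopes.}
An \emph{envelope} is the pointwise minimum of finitely many linear functions of
one real variable; the minimum of the empty set is $+\infty$. We store it as the
sorted array of its maximal linear pieces. The sum and the minimum of two
envelopes are envelopes. Each has at most as many pieces as the two arguments
together, and can be computed in linear time by merging.

\paragraph{Packings.}
Consider a rooted tree and a set of \emph{items}. Each item is located at a
node, has a positive integer \emph{size}, and has a \emph{cost} that is a linear
function of a real parameter. A node may hold several items. A \emph{packing} is
a set of items located at pairwise incomparable nodes. The size and the cost of
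a packing are the sums over its items. The \emph{$s$-envelope} is the minimum of
the costs of all packings of size exactly $s$.

\paragraph{Heavy paths and segments.}
Partition $T$ into heavy paths by joining each inner node to a child with the
largest subtree~\cite{ST83}. We write a heavy path as $v_1,\dots,v_h$ from
bottom to top. Let $a_i$ be the child of $v_i$ that is not on the path; if there
is none, $T_{a_i}$ is empty. For an interval $Z$ of indices, let
$V(Z)=\bigcup_{i\in Z}(\{v_i\}\cup T_{a_i})$. Over each heavy path we build a
binary tree with leaves $1,\dots,h$. We identify each of its nodes with the
interval of leaves below it, and call these intervals \emph{segments}. This is
essentially the spine decomposition used in~\cite{BBCLR03,BB05}. The next lemma
is standard, and we include a proof in Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:segments}
The binary trees can be built in $O(n\log n)$ time so that each node of $T$ lies
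in $V(Z)$ for only $O(\log n)$ segments $Z$.
\end{lemma}

In particular, these trees have height $O(\log n)$, and
$\sum_Z|V(Z)|=O(n\log n)$. We say that a node $u$ \emph{enters} a heavy path at
$v_i$ if $u\in V(\{i\})$. The siblings of the ancestors of leaf $i$ then
partition $[1,i-1]$ and $[i+1,h]$. We call them the \emph{lower} and the
\emph{upper segments} of $u$, respectively. By Lemma~\ref{lem:segments}, $u$ has
$O(\log n)$ lower and upper segments over all heavy paths that it enters.

\section{From packings to medians}
\label{sec:reduction}
This section reduces the algorithmic problem to a combinatorial one.

\begin{theorem}\label{thm:assume}
Suppose that, for all $1\le s\le k$, every $s$-envelope defined by $m$ items has
$O_k(m)$ pieces. Then the $k$-median problem on a tree can be solved in
$O_k(n\log^2 n)$ expected time and $O_k(n\log n)$ space.
\end{theorem}

\paragraph{Recurrence.}
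Let $G_j(t)$ be the optimal cost of the instance $T_t$ with at most $j$
facilities. The algorithm has phases $j=1,\dots,k$, and phase $j$ computes
$G_j(t)$ for all nodes $t$. Fix $j$, and assume that the earlier phases are
complete.

Let $\delta(v)$ be the distance from the root to $v$, let $W$ be the total
weight, and put
\[
W(t)=\sum_{v\in T_t}w(v),\qquad
M(t)=\sum_{v\in T_t}w(v)d(t,v),\qquad
\Sigma(t)=\sum_{v\in T}w(v)d(t,v).
\]
Two traversals of $T$ give all these values. For each node $e$ and each
$1\le p<j$ we create an item of size $p$ at $e$ with cost
\[
\lambda_{e,p}(y)=G_p(e)-M(e)-W(e)\,(\delta(e)+y).
\]
If $u\notin T_e$, then
\begin{equation}\label{eq:change}
\lambda_{e,p}\bigl(\delta(u)-2\delta(\lca(u,e))\bigr)
=G_p(e)-\sum_{v\in T_e}w(v)d(u,v).
\end{equation}
This is the change in cost when $T_e$ is no longer served by $u$ and receives up
to $p$ facilities of its own. For $u\in T_t$ and $0\le s<j$, let $X(u,t)[s]$ be
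the smallest sum of the changes~\eqref{eq:change} over all packings of size at
most $s$ that lie in $T_t$ and avoid the path from $u$ to $t$. Define
\[
C(u,t)=c(u)+\sum_{v\in T_t}w(v)d(u,v)+X(u,t)[j-1].
\]

\begin{lemma}\label{lem:recurrence}
$G_j(t)=\min_{u\in T_t}C(u,t)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:change}, $C(u,t)$ is the cost of opening at most $j$ facilities in
$T_t$ and assigning every node of $T_t$ to one of them. Hence
$G_j(t)\le C(u,t)$.

Conversely, let $S$ be optimal for $T_t$. Assign each node to its nearest
facility, breaking ties by a fixed order on $S$. If $v$ is assigned to $u'$,
then so is every node on the path from $v$ to $u'$, because a facility preferred
by such a node would also be preferred by $v$. Let $u$ be the facility of $t$.
The nodes assigned to $u$ form a connected set that contains $t$ and $u$. The
rest of $T_t$ is therefore a disjoint union of subtrees $T_e$, where the parent
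of each $e$ is assigned to $u$. By the path property, the nodes of $T_e$ are
assigned to facilities in $T_e$. So the numbers $p_e=|S\cap T_e|$ are positive
and sum to at most $j-1$, and $S$ pays at least $G_{p_e}(e)$ inside $T_e$. The
items of size $p_e$ at the nodes $e$ form a packing, which shows that
$C(u,t)\le G_j(t)$.
\end{proof}

For $u\in T_t$ and $v\notin T_t$ we have $d(u,v)=d(t,v)+\delta(u)-\delta(t)$.
It follows that
\begin{equation}\label{eq:C}
C(u,t)=\phi(u)+\psi_t(\delta(u))+X(u,t)[j-1],
\end{equation}
where $\phi(u)=c(u)+\Sigma(u)$ and $\psi_t$ is the linear function
\[
\psi_t(x)=M(t)-\Sigma(t)-(W-W(t))\,(x-\delta(t)).
\]

\paragraph{Structure.}
A \emph{table} is a vector of numbers, or of envelopes, indexed by
$s=0,\dots,j-1$. Minima of tables are taken entrywise, and
\[
(A\otimes B)[s]=\min_{s_1+s_2=s}\bigl(A[s_1]+B[s_2]\bigr).
\]
Let $F_v(y)[s]$ be the smallest cost, at parameter $y$, of a packing of size at
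most $s$ in $T_v$. For an empty subtree this table is zero; in particular we set
$F_{v_0}=0$.

The algorithm will maintain a \emph{threshold} $\tau(t)$ for each node $t$. For
an interval $Z=[l,r]$ of a heavy path we define four tables of envelopes. Let
$Q_Z(y)[s]$ be the smallest cost at $y$ of a packing of size at most $s$ in
$V(Z)$ that has an item at one of $v_l,\dots,v_r$. The other three are
\begin{align*}
P_Z(y)&=\bigotimes_{i\in Z}F_{a_i}(y),\\
R_Z(x)&=\bigotimes_{i\in Z}F_{a_i}\bigl(x-2\delta(v_i)\bigr),\\
E_Z(x)[s]&=\min_{i\in Z}\Bigl(R_{[l,i]}(x)[s]+\psi_{v_i}(x)-\tau(v_i)\Bigr).
\end{align*}
The tables $P_Z$ and $Q_Z$ are used for facilities that enter the path above
$Z$. The tables $R_Z$ and $E_Z$ are used for facilities that enter below $Z$. We
store all four for every segment. We store $F_v$ only when $v$ is the top node
of a heavy path.

An item at $v_i$ excludes all other items in $T_{v_i}$. Hence
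\begin{equation}\label{eq:F}
F_{v_r}=\min\bigl(Q_Z,\;P_Z\otimes F_{v_{l-1}}\bigr).
\end{equation}
If $Z$ is split into a lower part $Z_1$ and an upper part $Z_2$, the definitions
give
\begin{equation}\label{eq:merge}
\begin{aligned}
P_Z&=P_{Z_1}\otimes P_{Z_2}, &\qquad
Q_Z&=\min(Q_{Z_2},\;P_{Z_2}\otimes Q_{Z_1}),\\
R_Z&=R_{Z_1}\otimes R_{Z_2}, &
E_Z&=\min(E_{Z_1},\;R_{Z_1}\otimes E_{Z_2}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:build}
The tables of a segment $Z$ have $O_k(|V(Z)|)$ pieces. For any given thresholds,
all tables can be built in $O_k(n\log n)$ time.
\end{lemma}
\begin{proof}
The assumption of Theorem~\ref{thm:assume} extends to packings of size \emph{at
most} $s$, by taking a minimum of $s+1$ envelopes. It also extends to the
following variant: some items, all located on one root-to-leaf path, are
\emph{marked}, and only packings that contain a marked item are allowed. To see
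this, choose a bounded interval that meets the interior of every piece of the
restricted envelope, and subtract a large constant from the cost of each marked
item. A packing contains at most one marked item. So on the chosen interval, the
unrestricted envelope of the modified items is the restricted envelope minus
that constant.

The entries of $P_Z$ and $R_Z$ are envelopes of packings in the tree obtained by
putting the subtrees $T_{a_i}$, $i\in Z$, below a new root. For $R_Z$, the cost
of each item in $T_{a_i}$ is translated by $2\delta(v_i)$ in the parameter. For
$Q_Z$ we use the tree induced by $V(Z)$ and mark the items at $v_l,\dots,v_r$.

For $E_Z$ we turn the path upside down. Take a path
$b_l,b'_l,b_{l+1},b'_{l+1},\dots,b_r,b'_r$ rooted at $b_l$, and attach $T_{a_i}$
below $b_i$, with costs translated as for $R_Z$. At $b'_i$ place a marked item
of size $1$ and cost $\psi_{v_i}(x)-\tau(v_i)$. The node $b'_i$ is incomparable
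with the nodes of $T_{a_{i'}}$ exactly when $i'\le i$. Hence $E_Z[s]$ is the
envelope of the packings of size at most $s+1\le k$ that contain a marked item.

Each of these instances has $O(k|V(Z)|)$ items, which proves the first claim. We
build the tables bottom-up. The tables of a segment $\{i\}$ follow directly from
$F_{a_i}$ and the items at $v_i$. Those of a larger segment follow
from~\eqref{eq:merge}. The table $F_{v_h}$ follows from~\eqref{eq:F} with
$Z=[1,h]$. A segment $Z$ requires $O(k^2)$ sums and minima of envelopes with
$O_k(|V(Z)|)$ pieces, so the total time is $O_k(n\log n)$.
\end{proof}

\paragraph{Walking to the root.}
Suppose that $u$ enters a heavy path at $v_i$, and let
$y=\delta(u)-2\delta(v_i)$. Packings in different subtrees hanging from the path
between $u$ and $t$ do not interact. Therefore
\begin{equation}\label{eq:enter}
X(u,v_i)=
\begin{cases}
F_{v_{i-1}}(y)\otimes F_{a_i}(y)&\text{if }u=v_i,\\
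F_{v_{i-1}}(y)\otimes X(u,a_i)&\text{if }u\in T_{a_i},
\end{cases}
\end{equation}
and, for every interval $[l,r]$ with $l>i$,
\begin{equation}\label{eq:pass}
X(u,v_r)=X(u,v_{l-1})\otimes R_{[l,r]}(\delta(u)).
\end{equation}

The \emph{walk} of $u$ visits the heavy paths that $u$ enters, from bottom to
top. On each of them it first evaluates $F_{v_{i-1}}(y)$, by
applying~\eqref{eq:F} to the lower segments of $u$ from bottom to top. It then
applies~\eqref{eq:enter}. Finally it applies~\eqref{eq:pass} to the upper
segments from bottom to top. This ends with $X(u,v_h)$, which is the table that
\eqref{eq:enter} needs on the next heavy path. The walk evaluates $O(\log n)$
stored tables by binary search, and so takes $O_k(\log^2 n)$ time.

\paragraph{Finding improving pairs.}
Call a pair $(u,t)$ \emph{improving} if $u\in T_t$ and $C(u,t)<\tau(t)$.

\begin{lemma}\label{lem:report}
Given thresholds and a set $U$ of nodes, we can list all improving pairs $(u,t)$
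with $u\in U$, together with their values $C(u,t)$, in time
$O_k(n\log n+|U|\log^2 n+K\log n)$. Here $K$ is the number of listed pairs.
\end{lemma}
\begin{proof}
Build the tables by Lemma~\ref{lem:build}. Perform the walks of the nodes
$u\in U$ in order of increasing $\delta(u)$. Each ancestor $t$ of $u$ is either
a node at which $u$ enters a heavy path, or has its index in exactly one upper
segment of $u$. In the first case the walk computes $X(u,t)$, and we test
$(u,t)$ directly by~\eqref{eq:C}.

For each upper segment $Z=[l,r]$, the walk supplies $X=X(u,v_{l-1})$.
By~\eqref{eq:C} and~\eqref{eq:pass},
\[
\min_{i\in Z}\bigl(C(u,v_i)-\tau(v_i)\bigr)
=\phi(u)+\bigl(X\otimes E_Z(\delta(u))\bigr)[j-1].
\]
We search $Z$ as follows. If this value is non-negative, we stop. If it is
negative and $Z=\{i\}$, we list $(u,v_i)$. Otherwise we search the lower child
$Z_1$ with the table $X$, and the upper child $Z_2$ with the table
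$X\otimes R_{Z_1}(\delta(u))$.

A search descends from a segment only if the segment contains an improving pair
for $u$. Hence all searches together visit $O((|U|+K)\log n)$ segments. The
searches evaluate envelopes only at $\delta(u)$, and this argument never
decreases. We can therefore replace their binary searches by one forward-moving
cursor in each envelope. All cursor movements together take $O_k(n\log n)$ time,
and the remaining work is $O(k^2)$ per visit.
\end{proof}

\paragraph{Algorithm for one phase.}
Initialize $\tau(t)=C(t,t)$ for all $t$, using one walk per node. Draw a
uniformly random permutation $u_1,\dots,u_n$ of the nodes. Let $U_0=\{u_1\}$
and $U_q=\{u_i:2^{q-1}<i\le \min(2^q,n)\}$ for $q=1,\dots,\lceil\log_2 n\rceil$.
In round $q$ we apply Lemma~\ref{lem:report} to $U_q$. At the end of the round,
we lower each $\tau(t)$ to the smallest value listed for $t$, if there is one.

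After each round, $\tau(t)$ is the minimum of $C(u,t)$ over $u=t$ and all
processed nodes $u\in T_t$. By Lemma~\ref{lem:recurrence}, the final thresholds
are the values $G_j(t)$.

\paragraph{Analysis.}
Fix $t$, and put $C(u,t)=\infty$ for $u\notin T_t$. These values do not depend
on any random choices. Let $q\ge1$ and $u_i\in U_q$. The pair $(u_i,t)$ is
listed only if $C(u_i,t)$ is strictly smaller than all of
$C(u_1,t),\dots,C(u_{2^{q-1}},t)$. By symmetry, this has probability at most
$1/(2^{q-1}+1)$. Since $|U_q|\le 2^{q-1}$, the expected number of pairs listed
for $t$ in round $q$ is at most one. The same holds in round $0$.

Thus round $q$ takes $O_k(n\log n+|U_q|\log^2 n)$ expected time. Summing over
all rounds and phases gives $O_k(n\log^2 n)$. Only the best listed pair for each
$t$ has to be kept, so the space is dominated by the tables.

To recover the facilities, we remember a minimizing $u$ for each pair $(j,t)$.
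Given $u$ and $t$, a packing that attains $X(u,t)[j-1]$ can be found in
$O(k^2n)$ time by a bottom-up pass with tables of numbers. We open $u$ and
recurse on the items of this packing. Starting from the root with $j=k$, there
are at most $k$ calls. Theorem~\ref{thm:assume} follows.

\section{Envelopes of packings}
\label{sec:packings}
We now prove the bound that Theorem~\ref{thm:assume} requires.

\begin{theorem}\label{thm:linear}
There is a constant $\gamma$ such that, for every rooted tree with $m$ items and
every $s\ge1$, the $s$-envelope has at most $(\gamma s^3)^s\,m$ pieces.
\end{theorem}

Our main result is an immediate consequence of Theorems~\ref{thm:assume}
and~\ref{thm:linear}.

\begin{theorem}\label{thm:main}
The $k$-median problem on an $n$-node tree with non-negative real lengths,
weights and opening costs can be solved exactly in $k^{O(k)}n\log^2 n$ expected
time and $k^{O(k)}n\log n$ space.
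\end{theorem}

\subsection{Fragments}

\paragraph{High-level overview.}
Think of the parameter as time. An optimal packing with several items splits
into two halves at the lowest common ancestor of its items. The halves split in
the same way, down to single items. We show that the number of pairs of halves
that are ever combined is linear, rather than quadratic, in the number of
halves. The theorem then follows by induction on the size.

To count the pairs, we let each half live from its first use to its last use.
Among the living halves we define a graph of bounded degree that contains all
pairs currently in use. We then show that a birth or a death creates few new
edges. This last step resembles the usual sweep that counts visible pairs among
horizontal segments in the plane. The depth of the tree plays no role.

\paragraph{Setup.}
We may assume that every node has at most two children, because the tree can be
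refined by nodes without items. Suppose that the $s$-envelope has $N$ pieces,
and choose points $x_1<\dots<x_N$ in their interiors. Perturb the constant terms
of the item costs so that distinct packings have distinct costs at each $x_i$.
Let $\sigma_i$ be the cheapest packing of size $s$ at $x_i$. If the perturbation
is small enough, $\sigma_i$ was also a cheapest packing before. Its original
cost function is then the line of the $i$-th piece, so
$\sigma_1,\dots,\sigma_N$ are distinct. We refer to the index $i$ as
\emph{time}, and costs at time $i$ are evaluated at $x_i$.

A \emph{fragment} is a non-empty set $A$ that consists of all items of some
$\sigma_i$ located in some subtree $T_v$. We then say that $A$ \emph{occurs} at
time $i$. The \emph{root} $\rho(A)$ is the lowest common ancestor of the
locations of its items. If $A$ occurs at time $i$, then every other item of
$\sigma_i$ is incomparable with $\rho(A)$, and so lies in the subtree of an
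uncle of $\rho(A)$. If $A$ has at least two items, the two children of $\rho(A)$
split it into two fragments, the \emph{halves} of $A$.

Let $N_p$ be the number of distinct fragments of size $p$. Every $\sigma_i$ is a
fragment, so $N\le N_s$.

\begin{lemma}\label{lem:pairs}
For all $p,q\ge1$, the number of fragments whose halves have sizes $p$ and $q$
is $O(s^3(N_p+N_q))$.
\end{lemma}

Lemma~\ref{lem:pairs} implies Theorem~\ref{thm:linear}. Indeed, a fragment is
either a single item or the union of its halves, and so
\[
N_r\le m+O(s^3)\sum_{p<r}N_p .
\]
Hence the quantity $m+\sum_{p\le r}N_p$ grows by a factor of $O(s^3)$ when $r$
increases by one. It equals $m$ for $r=0$, and it is at least $N$ for $r=s$.

\subsection{Counting pairs of halves}
We fix $p$ and $q$ and prove Lemma~\ref{lem:pairs}.

\paragraph{Idea 1: A living fragment is beaten in few places.}
The \emph{lifetime} of a fragment $A$ is the interval of times from its first
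occurrence to its last. An uncle $u$ of $\rho(A)$ \emph{beats} $A$ at time $i$
if $T_u$ contains a packing that has the same size as $A$ and is cheaper than
$A$ at time $i$.

\begin{lemma}\label{lem:life}
During the lifetime of a fragment $A$, the following hold.
\begin{enumerate}
\item $A$ is the cheapest packing of its size in $T_{\rho(A)}$.
\item At most $2s$ uncles ever beat $A$, and the set of uncles that beat $A$
changes at most $4s$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ and $i'$ be the first and the last occurrence of $A$. Call an uncle of
$\rho(A)$ \emph{free} if its subtree contains no item of $\sigma_i$ or
$\sigma_{i'}$. At most $2s$ uncles are not free. Let $A'\ne A$ be a packing of
the same size as $A$ that lies in $T_{\rho(A)}$ or in the subtree of a free
uncle. Replacing $A$ by $A'$ in $\sigma_i$ or in $\sigma_{i'}$ gives another
packing of size $s$. So $A$ is cheaper than $A'$ at times $i$ and $i'$. By
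linearity, it is cheaper at all times in between. This proves~(1) and shows that
free uncles never beat $A$ during its lifetime.

For any uncle, the times at which it does \emph{not} beat $A$ are given by a
system of linear inequalities in the parameter. These times are therefore
consecutive, and the status of the uncle changes at most twice.
\end{proof}

Cut the lifetime of each fragment into at most $4s+1$ intervals on which the set
of uncles that beat it is constant. For each fragment of size $p$ and each of
its intervals, create a red \emph{token}. Create blue tokens in the same way for
the fragments of size $q$. If $p=q$, each interval gives one token of each
color. There are at most $(4s+1)(N_p+N_q)$ tokens.

A token is \emph{alive} during its interval. It inherits the root of its
fragment, and it is beaten by a \emph{fixed} set of at most $2s$ uncles. A
\emph{state} is any set of tokens that are alive at a common time. Distinct
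tokens of one color in a state come from distinct fragments. Let $L_i$ be the
state that consists of all tokens alive at time $i$.

\begin{observation}\label{obs:duel}
Suppose that two tokens of one color in a state have incomparable roots. Then at
least one of them is beaten by the uncle whose subtree contains the root of the
other.
\end{observation}
\begin{proof}
Take the one that is more expensive at a time when both are alive.
\end{proof}

\paragraph{Idea 2: Owners and candidates.}
Fix a state $L$. A token $A\in L$ \emph{owns} an ancestor $v$ of $\rho(A)$ if
\begin{itemize}
\item no uncle of $\rho(A)$ that lies in $T_v$ beats $A$, and
\item no other token of $L$ with the color of $A$ has its root on the path from
$\rho(A)$ to $v$, endpoints included.
\end{itemize}
If $A$ owns $v$, then it owns every node on this path.

\begin{lemma}\label{lem:owners}
For every state, every color and every node $v$:
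\begin{enumerate}
\item At most one token of this color owns $v$.
\item At most $2s+1$ tokens $B$ of this color have a root incomparable with $v$
and own $\lca(v,\rho(B))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two tokens of one color own $v$. If their roots are comparable, the
second condition of ownership fails for one of them. If their roots are
incomparable, both uncles in Observation~\ref{obs:duel} lie in $T_v$, and the
first condition fails for one of them. This proves~(1).

By~(1), the tokens in~(2) have distinct nodes $\lca(v,\rho(B))$. Let $B_1$ be
the token for which this node is lowest. Let $B$ be any other of these tokens,
and let $y=\lca(v,\rho(B))$. One child of $y$ has both $v$ and $\rho(B_1)$ in
its subtree, and the other child has $\rho(B)$ in its subtree. Since $B$ owns
$y$, the first child does not beat $B$. By Observation~\ref{obs:duel}, the
second child beats $B_1$. Different tokens $B$ give different uncles of
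$\rho(B_1)$, so there are at most $2s$ tokens besides $B_1$.
\end{proof}

Let $A\in L$ be red and $B\in L$ be blue, with incomparable roots. Let
$z=\lca(\rho(A),\rho(B))$, and let $z_A$ and $z_B$ be the children of $z$ whose
subtrees contain $\rho(A)$ and $\rho(B)$, respectively. We call $(A,B)$ a
\emph{candidate} in $L$ if:
\begin{enumerate}
\item[(C1)] $A$ owns $z_A$, and $B$ owns $z_B$.
\item[(C2)] Every red token of $L$ whose root lies in $T_{z_B}$ and is
incomparable with $\rho(B)$ is beaten by $z_A$.
\item[(C3)] Every blue token of $L$ whose root lies in $T_{z_A}$ and is
incomparable with $\rho(A)$ is beaten by $z_B$.
\end{enumerate}
This definition depends only on the set $L$, and not on a choice of time.

\begin{lemma}\label{lem:used}
Suppose that a fragment occurs at time $i$ and has halves $A$ and $B$ of sizes
$p$ and $q$. Then the red token of $A$ and the blue token of $B$ that are alive
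at time $i$ form a candidate in $L_i$.
\end{lemma}
\begin{proof}
Both halves occur at time $i$, so the two tokens exist. The items of $\sigma_i$
outside $A\cup B$ are incomparable with $z$. Hence we can replace $A$ in
$\sigma_i$ by any packing of size $p$ in $T_z$ whose locations are incomparable
with $\rho(B)$. By the optimality of $\sigma_i$,
\begin{equation}\label{eq:exchange}
\text{at time $i$, $A$ is cheaper than every other such packing.}
\end{equation}
In particular, no uncle in $T_{z_A}$ beats $A$. Suppose that another red token
$A'\in L_i$ has its root on the path from $\rho(A)$ to $z_A$. Then $A'$ is
cheaper than $A$ by Lemma~\ref{lem:life}(1), which
contradicts~\eqref{eq:exchange}. So $A$ owns $z_A$.

Next let $A'$ be a red token as in~(C2). By~\eqref{eq:exchange}, $A$ is cheaper
than $A'$. Since $A$ lies in $T_{z_A}$, the uncle $z_A$ beats $A'$. The
remaining conditions follow by exchanging the colors.
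\end{proof}

\begin{lemma}\label{lem:degree}
In every state, each token belongs to at most $2s+1$ candidates.
\end{lemma}
\begin{proof}
By symmetry, consider a blue token $B$ and the candidates $(A,B)$. The node $z$
determines $z_A$, and $z_A$ determines $A$ by~(C1) and
Lemma~\ref{lem:owners}(1). So these candidates have distinct nodes $z$, all of
them ancestors of $\rho(B)$. Let $(A_1,B)$ be the candidate with the lowest $z$.
For any other candidate $(A,B)$, the root of $A_1$ lies in the corresponding
subtree $T_{z_B}$ and is incomparable with $\rho(B)$. By~(C2), $z_A$ beats
$A_1$. At most $2s$ uncles beat $A_1$, so there are at most $2s$ other
candidates.
\end{proof}

\paragraph{Idea 3: Changing one token creates few candidates.}

\begin{lemma}\label{lem:change}
Let $L$ and $L'$ be states that differ in one token. Then at most
$(2s+1)(2s+2)$ pairs are candidates in $L'$ but not in $L$.
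\end{lemma}
\begin{proof}
For a fixed pair, conditions (C1)--(C3) can only become harder to satisfy when
tokens are added. So if $L'$ arises by an insertion, every new candidate
contains the inserted token, and Lemma~\ref{lem:degree} applies.

Now let $L'=L\setminus\{D\}$. By symmetry, assume that $D$ is red. Let $(A,B)$
be a candidate in $L'$ but not in $L$. There are two ways in which $D$ can have
obstructed this pair.
\begin{enumerate}
\item The root of $D$ lies on the path from $\rho(A)$ to $z_A$. Then $A$ owns
$\rho(D)$ in $L'$. By Lemma~\ref{lem:owners}(1), there is at most one such $A$.
\item The root of $D$ lies in $T_{z_B}$ and is incomparable with $\rho(B)$. Then
$\lca(\rho(D),\rho(B))$ lies on the path from $\rho(B)$ to $z_B$, so $B$ owns it
in $L'$. By Lemma~\ref{lem:owners}(2), there are at most $2s+1$ such $B$.
\end{enumerate}
Thus every new candidate contains one of at most $2s+2$ tokens. Applying
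Lemma~\ref{lem:degree} in $L'$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Start with $L_0=\emptyset$ and pass through $L_1,\dots,L_N$. To get from
$L_{i-1}$ to $L_i$, first delete the tokens of $L_{i-1}\setminus L_i$ and then
insert those of $L_i\setminus L_{i-1}$, one at a time. Each intermediate set is
contained in $L_{i-1}$ or in $L_i$, so it is a state. Each token is inserted
once and deleted at most once, so there are $O(s(N_p+N_q))$ steps. By
Lemma~\ref{lem:change}, only $O(s^3(N_p+N_q))$ pairs of tokens are ever
candidates. By Lemma~\ref{lem:used}, each fragment with halves of sizes $p$ and
$q$ gives such a pair. The pair determines the fragment, which is the union of
the two halves.
\end{proof}

\section{Directed trees}
\label{sec:directed}
Recall that in the directed problem the root is a facility, we open at most $k$
further facilities, and every node is served by its nearest ancestor that is a
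facility. We set the opening cost of the root to zero. Making the tree binary is
again harmless, since a facility at a copy of a node can be moved up to the
original.

\begin{theorem}\label{thm:directed}
The $k$-median problem on an $n$-node directed tree can be solved
deterministically in $k^{O(k)}n\log n$ time.
\end{theorem}
\begin{proof}
Redefine $G_j(t)$ as the optimal directed cost of $T_t$ with at most $j$
facilities, one of which is $t$. The answer is the value of $G_{k+1}$ at the
root. Define the items and the tables $F$, $P$, $Q$ and $X$ from these values as
in Section~\ref{sec:reduction}.

In a solution for $T_t$, the topmost facilities other than $t$ are pairwise
incomparable. Their subtrees are independent instances of the same kind, and all
other nodes are served by $t$. Hence, for $t=v_i$, \eqref{eq:enter} gives
\[
G_j(t)=c(t)+M(t)+X(t,t)[j-1]
=c(t)+M(t)+\bigl(F_{v_{i-1}}(-\delta(t))\otimes F_{a_i}(-\delta(t))\bigr)[j-1].
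\]
No thresholds or sampling are needed. For $j\le k+1$, the tables $F$, $P$ and
$Q$ involve only packings of size at most $k$. By Theorem~\ref{thm:linear} and
the proof of Lemma~\ref{lem:build}, they are built in $O_k(n\log n)$ time.

By~\eqref{eq:F}, computing $G_j(t)$ requires $O(\log n)$ evaluations of stored
tables, all at the same argument $-\delta(t)$. We process the nodes in order of
decreasing $\delta(t)$ and keep a forward-moving cursor in each envelope. Each
of the $k+1$ phases then takes $O_k(n\log n)$ time. The facilities are recovered
as in Section~\ref{sec:reduction}.
\end{proof}

\section{Lower bounds}
\label{sec:lower}
We use Ben-Or's theorem~\cite{BO83}: an algebraic computation tree that decides
membership in a subset of $\mathbb{R}^m$ with $\kappa$ connected components has
depth $\Omega(\log\kappa)-O(m)$. Spoerhase~\cite{Spo10} used a component count
of this kind for a coverage problem on trees.

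\begin{theorem}\label{thm:lower}
For every constant $k\ge2$, computing the optimal $k$-median cost of an
undirected or a directed $n$-node tree requires $\Omega(n\log n)$ time in the
algebraic computation tree model, even without opening costs.
\end{theorem}
\begin{proof}
The vectors $(\beta_1,\dots,\beta_m)\in(1,m)^m$ without an integer coordinate
form a set with $(m-1)^m$ components. Hence it takes $\Omega(m\log m)$ time to
decide whether
\[
\mu=\min_{1\le i,j\le m}(i-\beta_j)^2
\]
is positive. Note that $\mu\le1/4$. With $O(m)$ operations we construct a tree
with $O(m)$ nodes whose optimal cost reveals $\mu$. We assume that $m$ is large,
and we begin with $k=2$. Since there are no opening costs, it suffices to
consider solutions that use both facilities.

\emph{Undirected trees.} Take a path $u_0,\dots,u_{m+1}$ with unit lengths. For
each $j$, attach to $u_0$ a leaf $e_j$ of weight $2\beta_j$ by an edge of length
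$\ell_j=(m^4-\beta_j^2)/(2\beta_j)$. Note that $\ell_j\ge(m^3-m)/2>m+1$. Set
\[
w(u_0)=2m^2+m+1-2\sum_j\beta_j,\qquad w(u_1)=\dots=w(u_m)=1,\qquad
w(u_{m+1})=2m^2.
\]
The total weights on the two sides of the edge $u_iu_{i+1}$ differ by $2i+1$,
with the larger one on the side of $u_i$. So $\Sigma(u_i)=\Sigma(u_0)+i^2$.

If we open $u_i$ and $e_j$, then $e_j$ serves only itself, and the cost is
\[
\Sigma(u_i)-2\beta_j(i+\ell_j)=\Sigma(u_0)-m^4+(i-\beta_j)^2 .
\]
Opening two path nodes costs at least
$\sum_j2\beta_j\ell_j=\Sigma(u_0)-O(m^3)$. Opening two of the leaves $e_j$ costs
at least $\Sigma(u_0)-2m^4+2m^2\min_j\ell_j>\Sigma(u_0)$. So the optimum is
$\Sigma(u_0)-m^4+\mu$.

\emph{Directed trees.} Below the root take a path $u_1,\dots,u_m$ with
$\delta(u_i)=m^3+i$. For each $j$, attach to $u_m$ a leaf $e_j$ of weight
$b_j=m+1-\beta_j$ at depth
\[
\delta(e_j)=(m^6-m^3\beta_j-\beta_j^2/2)/b_j>\delta(u_m).
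\]
Choose the weights on the path so that
$W(u_i)=m+1+(m^7-i^2/2)/\delta(u_i)$. These values decrease with $i$ and exceed
$\sum_jb_j$, so all weights are non-negative.

Compared with using the root alone, opening $u_i$ and $e_j$ saves
\[
\delta(u_i)\bigl(W(u_i)-b_j\bigr)+\delta(e_j)b_j=m^7+m^6-(i-\beta_j)^2/2 .
\]
Two leaves save at most $2m^6$. Two path nodes $u_i,u_{i'}$ with $i<i'$ save
$\delta(u_i)W(u_i)+(i'-i)W(u_{i'})=m^7+O(m^5)$. So the best saving is
$m^7+m^6-\mu/2$.

For $k>2$, attach $k-2$ further leaves of weight $1$ to $u_0$, or to the root in
the directed case, by edges of length $m^9$. An optimal solution opens a
facility at each of them. These facilities serve no other node, and two
facilities remain for the instance above.
\end{proof}

\section{Proof of Lemma~\ref{lem:segments}}
\label{sec:deferred}
On a heavy path, give index $i$ the mass $\omega_i=1+|T_{a_i}|$, and let
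$\omega=|T_{v_h}|$ be the total mass. To build the tree for an interval, choose
an index $g$ such that the indices below $g$ and the indices above $g$ each
carry at most half the mass of the interval. Build trees for the non-empty ones
among these two parts recursively, and join them with the leaf $g$ using at most
two inner nodes. Leaf $i$ then has depth at most $2\log_2(\omega/\omega_i)+2$.

A node $u$ that enters this path at $v_i$ therefore lies in $V(Z)$ for at most
$2\log_2(\omega/\omega_i)+3$ of its segments. The node $u$ enters at most
$1+\log_2 n$ heavy paths. The total mass of each of them is smaller than the
mass of the index at which $u$ enters the next higher one. Hence the logarithms
telescope, and $u$ lies in $O(\log n)$ sets $V(Z)$ in total. If each $g$ is
found by scanning its interval, the construction takes time proportional to the
total length of all segments, which is $O(n\log n)$. \qed

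\section{Conclusion and future work}
For every constant $k\ge2$, the $k$-median problem on directed trees has
complexity $\Theta(n\log n)$. On undirected trees with $k\ge3$, we do not know
whether $O(n\log n)$ time is possible. Our algorithm rebuilds tables of size
$O(n\log n)$ in each of $O(\log n)$ rounds, so a faster algorithm would have to
avoid this. It would also be good to have a deterministic algorithm that matches
Theorem~\ref{thm:main}.

The factor $k^{O(k)}$ enters our running times only through
Theorem~\ref{thm:linear}; all other steps are polynomial in $k$. The running
times are $n^{1+o(1)}$ as long as $k=o(\log n/\log\log n)$, but Tamir's
bound~\cite{Tam96} is better for large $k$. Does every $s$-envelope on $m$ items
have $s^{O(1)}m$ pieces? If so, the algorithm of Section~\ref{sec:reduction}
runs in $k^{O(1)}n\log^2 n$ expected time without any change.

\end{document}
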